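\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}

\begin{document}

\title{Negative index Jacobi forms and the binomial series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Creutzig, and Rolen showed that the Fourier coefficients of the Kac--Wakimoto characters of negative index are mixed partial theta functions. Bringmann, Rolen, and Zwegers later gave a much shorter proof by integrating against a partial theta kernel. Here we deduce the theorem from the binomial series. Expanding the single factor $(1-\zeta)^{-N}$ inside and outside the unit circle gives a two-term recurrence for the coefficients, and the recurrence telescopes to the partial theta functions. The proof consists of rearranging absolutely convergent series. It needs no integral, no kernel, and no theory of elliptic functions.
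\end{abstract}

\maketitle

\section{Introduction and statement of results}

The theta decomposition of a holomorphic Jacobi form rests on one observation: the elliptic transformation law is a two-term recurrence for the Fourier coefficients \cite[\S5]{EZ}. In this paper we show that the same observation, combined with the binomial series, determines the Fourier coefficients of the Kac--Wakimoto characters of negative index. Fix integers $0\leq M<N$, put $L:=N-M$, and let
\[
\phi(z)=\phi_{M,N}(z;\tau):=\frac{\vartheta\left(z+\frac12;\tau\right)^M}{\vartheta(z;\tau)^N},
\]
where
\begin{equation}\label{theta}
\vartheta(z)=\vartheta(z;\tau):=-i\zeta^{-\frac12}q^{\frac18}(1-\zeta)\prod_{n\geq1}\left(1-q^n\right)\left(1-\zeta q^n\right)\left(1-\zeta^{-1}q^n\right).
\end{equation}
Throughout, $z\in\C$, $\im(\tau)>0$, $\zeta^s:=e^{2\pi isz}$, and $q^s:=e^{2\pi is\tau}$. The function $\phi$ has index $-\frac L2$ and poles on $\Z\tau+\Z$. We define its Fourier coefficients $\chi_r=\chi(M,N,r;\tau)$ by
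\begin{equation}\label{upper}
\phi(z)=:\sum_{r\in\frac L2+\Z}\chi_r\zeta^r\qquad(|q|<|\zeta|<1).
\end{equation}

The question of the modularity of such coefficients comes from work of Kac and Wakimoto \cite{KW}. For positive index the answer involves mock modular forms \cite{BF,DMZ,Ol,Zw}. For negative index it involves the \emph{partial theta functions}
\[
\Theta_j(r;\tau):=\sum_{n\geq0}(-1)^{Nn}(Ln+r)^jq^{\frac{(Ln+r)^2}{2L}}\qquad(j\in\N_0).
\]
With $\mathcal D_q:=q\frac{\partial}{\partial q}$ we have $\Theta_{j+2}=2L\mathcal D_q\Theta_j$, and in \cite{BCR} these series are written as derivatives of those with $j\in\{0,1\}$. Following \cite{BCR}, we call a finite sum of products of quasimodular forms and partial theta functions, possibly multiplied by a rational power of $q$, a \emph{mixed partial theta function}. Our aim is an elementary proof of the main theorem of Bringmann, Creutzig, and Rolen \cite[Theorem 1.1]{BCR}.

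\begin{theorem}\label{main}
For all integers $0\leq M<N$ and all $r\in\frac L2+\Z$, the coefficient $\chi(M,N,r;\tau)$ is a mixed partial theta function.
\end{theorem}

\begin{remarks}
1. The statement in \cite{BCR} takes $M$ even. Odd $M$ is mentioned there and is covered in \cite{BRZ}. The parity of $M$ plays no role below.

2. The theorem also holds in every other annulus between consecutive poles. By \eqref{strips}, a change of annulus only shifts $r$ and multiplies the coefficient by a sign and a power of $q$.
\end{remarks}

The case $M=0$ is proved twice in \cite{BCR}. One proof uses the denominator identity of $\widehat{s\ell}(N|1)$, and the other uses rank-crank type PDEs, which require the nonvanishing of a Wronskian of theta functions. The passage to $M>0$ uses heat operators, Hankel determinants, and orthogonal polynomials. The simplest earlier proof that we know of, and the closest to ours, is due to Bringmann, Rolen, and Zwegers \cite[Theorem 1.4 and Corollary 1.5]{BRZ}; see \cite{BMM} for applications. They introduce a two-variable partial theta function as a kernel and determine its behavior under lattice translations. They then integrate its product with $\phi$ around a period parallelogram, and evaluate this integral both directly and by the residue theorem. Finally they quote the quasimodularity of the Laurent coefficients of a Jacobi form. Their method allows arbitrary poles, a generality that we do not pursue.

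The present proof dispenses with the kernel, its transformation laws, and the integration, and nothing about the answer has to be known in advance. We remove the factor $1-\zeta$ that is visible in \eqref{theta} and write
\begin{equation}\label{psi}
\psi(z):=(1-\zeta)^N\phi(z)=:\sum_{s\in\frac L2+\Z}a_s\zeta^s\qquad\left(|q|<|\zeta|<|q|^{-1}\right).
\end{equation}
Dividing by $(1-\zeta)^N$ again shows that $\chi_r$ is the part $s\leq r$ of the sum
\begin{equation}\label{P}
P(r):=\sum_{s\in\frac L2+\Z}b(r-s)a_s,\qquad\text{where}\quad b(t):=\frac{(t+1)(t+2)\cdots(t+N-1)}{(N-1)!}.
\end{equation}
The part $s>r$ turns out to be a multiple of $\chi_{r+L}$, and the whole sum is a polynomial in $r$ because $b$ is a polynomial. This gives a recurrence, whose solution is as follows.

\begin{theorem}\label{explicit}
For all $r\in\frac L2+\Z$, we have
\[
\chi_r=\sum_{n\geq0}(-1)^{Nn}P(Ln+r)q^{\frac L2n^2+rn}=-\sum_{n<0}(-1)^{Nn}P(Ln+r)q^{\frac L2n^2+rn}.
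\]
\end{theorem}

The coefficients of $P$ are combinations of the moments of the sequence $(a_s)$. Taking the logarithm of the product for $\psi$ expresses these moments in terms of Eisenstein series, and Theorem \ref{main} follows.

\begin{remarks}
1. The ingredients are all known; our contribution is to notice that they suffice. The two expansions of $(1-\zeta)^{-N}$ are the basic case of reciprocity for rational generating functions \cite[\S4.2]{St}. For $M=0$ the function $\psi$ is essentially the $N$-th power of the crank generating function, and we treat its moments as Atkin and Garvan \cite{AG} treat those of the crank. The case $(M,N)=(0,1)$ of Theorem \ref{explicit} is classical; see \cite{An}.

2. The recurrence is a wall-crossing formula. Such formulas are obtained by moving a contour in \cite[Chapter 3]{Zw} and \cite[\S8]{DMZ}, and for simple poles they appear in the physics literature in terms of formal delta functions \cite{LMRS}. In \cite{BRZ} the corresponding role is played by a difference equation for the kernel.
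\end{remarks}

Although Theorem \ref{main} does not require it, a few more lines recover the explicit decompositions of \cite{BCR,BRZ}. To state them, define the Laurent coefficients $D_j$ and, with $w^s:=e^{2\pi isu}$, the Appell--Lerch sum $F$ by
\[
\phi(z)=:\sum_{j=1}^N\frac{D_j(\tau)}{(2\pi iz)^j}+O(1)\quad(z\to0),\qquad
F(z,u;\tau):=\zeta^{\frac L2}w^{\frac L2}\sum_{n\in\Z}\frac{(-1)^{Nn}w^{Ln}q^{\frac L2n(n+1)}}{1-\zeta wq^n}.
\]

\begin{theorem}\label{laurent}
The function $D_j$ is quasimodular of weight $-\frac L2-j$ on $\Gamma_0(2)$, and it vanishes unless $j\equiv N\pmod 2$. For $r\in\frac L2+\Z$ and either choice of $\rho\in\{r,L-r\}$, we have
\begin{equation}\label{chiD}
\chi(M,N,r;\tau)=(-1)^Nq^{-\frac{r^2}{2L}}\sum_{j=1}^N\frac{D_j(\tau)}{(j-1)!}\Theta_{j-1}(\rho;\tau).
\end{equation}
Moreover, with $\mathcal D_w:=w\frac{\partial}{\partial w}$,
\begin{equation}\label{phiD}
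\phi_{M,N}(z;\tau)=(-1)^N\sum_{j=1}^N\frac{D_j(\tau)}{(j-1)!}\mathcal D_w^{j-1}F(z,u;\tau)\Big|_{u=0}.
\end{equation}
\end{theorem}

For even $M$, formula \eqref{chiD} with $\rho=\max(r,L-r)$ is Theorem 1.4 of \cite{BCR}, and \eqref{phiD} is the family of rank-crank type PDEs in Theorem 1.3 of \cite{BCR}. The root lattice formula and the quantum modularity theorem of that paper are separate results, which we do not revisit.

Section 2 collects the standard facts that we use. Theorems \ref{main} and \ref{explicit} are proved in Section 3, and Theorem \ref{laurent} is proved in Section 4.

\section{Basic facts on theta quotients and quasimodular forms}

\subsection{The theta quotient}
By \eqref{theta}, there is a factor $C=C(\tau)$, independent of $z$, such that
\begin{equation}\label{product}
\psi(z)=C\zeta^{\frac L2}(1+\zeta)^M\prod_{n\geq1}\frac{\left(1+\zeta q^n\right)^M\left(1+\zeta^{-1}q^n\right)^M}{\left(1-\zeta q^n\right)^N\left(1-\zeta^{-1}q^n\right)^N}.
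\end{equation}
For $|q|<|\zeta|<|q|^{-1}$ we may expand the denominators as geometric series and multiply out. This gives the series \eqref{psi}. It converges absolutely, since the product still converges when $\zeta$ and $q$ are replaced by their absolute values. In the same way, \eqref{upper} converges absolutely for $|q|<|\zeta|<1$.

The product \eqref{theta} also gives $\vartheta(z+\tau)=-q^{-\frac12}\zeta^{-1}\vartheta(z)$, and hence $\phi(z+n\tau)=(-1)^{Nn}q^{\frac L2n^2}\zeta^{Ln}\phi(z)$ for $n\in\Z$. Expanding $\phi(z+n\tau)$ by \eqref{upper}, we obtain
\begin{equation}\label{strips}
\phi(z)=\sum_{r\in\frac L2+\Z}(-1)^{Nn}q^{\frac L2n^2+rn}\chi_{r+Ln}\,\zeta^r\qquad\left(|q|^{1-n}<|\zeta|<|q|^{-n}\right).
\end{equation}

\subsection{Quasimodular forms}
A \emph{quasimodular form} is the constant term of a polynomial in $1/\im(\tau)$ with holomorphic coefficients that transforms like a modular form \cite{KZ}. We allow half-integral weights, multipliers, and poles at the cusps. These are also needed in \cite{BCR}, where $\eta^{-3}$ occurs already for $(M,N)=(0,1)$.

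We use only the classical examples. The function $\eta(\tau):=q^{\frac1{24}}\prod_{n\geq1}(1-q^n)$ is a modular form of weight $\frac12$ without zeros. For $k\in\N$, the Eisenstein series
\[
G_{2k}(\tau):=-\frac{B_{2k}}{4k}+S_{2k}(\tau),\qquad S_{2k}(\tau):=\sum_{n,d\geq1}d^{2k-1}q^{nd},
\]
is quasimodular of weight $2k$ on $\operatorname{SL}_2(\Z)$, where $B_{2k}\in\Q$ is a Bernoulli number. Products of quasimodular forms are quasimodular, and their weights add. Thus any product of integral powers of $\eta(\tau)$ and $\eta(2\tau)$ with a monomial in the $G_{2k}(\tau)$ and $G_{2k}(2\tau)$ is quasimodular on $\Gamma_0(2)$.

\section{Proofs of Theorems \ref{main} and \ref{explicit}}

\subsection{The recurrence}
We first derive the recurrence and solve it.

\begin{proof}[Proof of Theorem \ref{explicit}]
The binomial series gives
\begin{equation}\label{binomial}
\frac1{(1-\zeta)^N}=\sum_{n\geq0}b(n)\zeta^n\quad(|\zeta|<1),\qquad\quad
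\frac1{(1-\zeta)^N}=-\sum_{n<0}b(n)\zeta^n\quad(|\zeta|>1).
\end{equation}
The second expansion follows from the first on writing $(1-\zeta)^{-N}=(-\zeta)^{-N}(1-\zeta^{-1})^{-N}$, because $b(-n-N)=(-1)^{N-1}b(n)$ and $b(n)=0$ for integers $-N<n<0$.

Multiply each expansion by \eqref{psi}, which is valid on both sides of the unit circle. Comparing the coefficients of $\zeta^r$ with \eqref{upper} and with the case $n=1$ of \eqref{strips}, respectively, we find
\[
\chi_r=\sum_{s\leq r}b(r-s)a_s,\qquad\quad(-1)^Nq^{r+\frac L2}\chi_{r+L}=-\sum_{s>r}b(r-s)a_s.
\]
Subtracting yields
\begin{equation}\label{recurrence}
\chi_r-(-1)^Nq^{r+\frac L2}\chi_{r+L}=P(r).
\end{equation}

Now fix $r$ and put $c_n:=(-1)^{Nn}q^{\frac L2n^2+rn}\chi_{r+Ln}$, so that $c_0=\chi_r$. Then \eqref{recurrence}, taken at $r+Ln$, reads
\[
c_n-c_{n+1}=(-1)^{Nn}P(Ln+r)q^{\frac L2n^2+rn}.
\]
Since \eqref{upper} converges absolutely at $z=\frac\tau2$, the numbers $\chi_sq^{\frac s2}$ are bounded. Hence $c_n=O(|q|^{\frac L2n(n-1)+rn})$, which tends to $0$ as $n\to\pm\infty$ because $L>0$. Summing over $n\geq0$ and over $n<0$ gives the two formulas.
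\end{proof}

\subsection{The moments}
It remains to examine the coefficients of $P$. From now on we write $x:=2\pi iz$, so that $\zeta^s=e^{sx}$.

\begin{proof}[Proof of Theorem \ref{main}]
For small $|x|$, the absolute convergence of \eqref{psi} gives $\sum_s|a_s|e^{|sx|}<\infty$. Therefore the moments $\mu_j:=\sum_ss^ja_s$ converge, and $\psi=\sum_{j\geq0}\mu_j\frac{x^j}{j!}$. Expanding $b(t-s)$ in powers of $t$ and $s$ in \eqref{P} shows that $P(t)=\sum_{j=0}^{N-1}p_j(\tau)t^j$, where each $p_j$ is a rational linear combination of $\mu_0,\dots,\mu_{N-1}$. Theorem \ref{explicit} now says that
\begin{equation}\label{mixed}
\chi_r=q^{-\frac{r^2}{2L}}\sum_{j=0}^{N-1}p_j(\tau)\Theta_j(r;\tau).
\end{equation}
So it suffices to show that each $\mu_j$ is a finite sum of quasimodular forms.

Setting $z=0$ and using \eqref{theta}, we get
\[
\mu_0=\psi(0)=(-2)^Mi^N\frac{\eta(2\tau)^{2M}}{\eta(\tau)^{M+3N}}.
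\]
The infinite product in \eqref{product} is the exponential of
\[
\sum_{n,d\geq1}\frac{N-(-1)^dM}{d}\,q^{nd}\left(e^{dx}+e^{-dx}\right).
\]
For small $|x|$, absolute convergence lets us expand this in powers of $x$. Since $N-(-1)^dM$ equals $N+M$ for odd $d$ and $N+M-2M$ for even $d$, the result is
\begin{equation}\label{moments}
\sum_{j\geq0}\mu_j\frac{x^j}{j!}=\mu_0\,e^{\frac{Lx}2}\left(\frac{1+e^x}2\right)^M\exp\Bigg(2\sum_{k\geq1}\Big((N+M)S_{2k}(\tau)-4^kMS_{2k}(2\tau)\Big)\frac{x^{2k}}{(2k)!}\Bigg).
\end{equation}
As $S_{2k}$ and $G_{2k}$ differ by a constant, each $\mu_j$ is $\mu_0$ times a polynomial in the $G_{2k}(\tau)$ and $G_{2k}(2\tau)$. By Section 2.2, this is a finite sum of quasimodular forms.
\end{proof}

\begin{example}
Let $(M,N)=(0,2)$. Then $b(t)=t+1$, and \eqref{moments} gives $\mu_1=\mu_0=-\eta^{-6}$. Hence $P(t)=(t+1)\mu_0-\mu_1=-t\eta^{-6}$, and
\[
\chi(0,2,r;\tau)=-\frac1{\eta(\tau)^6}\sum_{n\geq0}(2n+r)q^{n^2+rn}.
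\]
\end{example}

\section{Proof of Theorem \ref{laurent}}

In this section we translate Theorem \ref{explicit} into the notation of \cite{BCR,BRZ}. We write $[x^{-1}]f$ for the coefficient of $x^{-1}$ in the Laurent series of $f$ at $x=0$.

\begin{proof}[Proof of Theorem \ref{laurent}]
Divide \eqref{moments} by $(1-e^x)^N$. The elementary factors combine to $\cosh(\frac x2)^M(-2\sinh(\frac x2))^{-N}$. Using the standard series
\[
\ell(x):=\log\frac{\sinh(x/2)}{x/2}=\sum_{k\geq1}\frac{B_{2k}}{2k}\frac{x^{2k}}{(2k)!}
\]
and $\log\cosh(\frac x2)=\ell(2x)-\ell(x)$, we obtain the well-known expansion
\[
\phi=\frac{\mu_0}{(-x)^N}\exp\Bigg(2\sum_{k\geq1}\Big((N+M)G_{2k}(\tau)-4^kMG_{2k}(2\tau)\Big)\frac{x^{2k}}{(2k)!}\Bigg).
\]
It shows that $\phi(-z)=(-1)^N\phi(z)$, so that $D_j=0$ unless $j\equiv N\pmod2$. Since $\mu_0$ has weight $-\frac L2-N$, it also shows that $D_j$ is quasimodular of weight $-\frac L2-j$.

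Next we identify $P$. By \eqref{binomial}, we have $(1-e^x)^{-N}=b(\partial_x)(1-e^x)^{-1}$ for $\operatorname{Re}(x)<0$. Both sides are rational functions of $e^x$, so they agree identically. Now $(1-e^x)^{-1}$ is $-x^{-1}$ plus a power series, and $[x^{-1}]\,e^{-tx}\partial_x^j(x^{-1})=t^j$. Therefore
\[
b(t)=-\left[x^{-1}\right]\frac{e^{-tx}}{(1-e^x)^N}.
\]
Replace $t$ by $t-s$, multiply by $a_s$, and sum over $s$. Only the first $N$ Taylor coefficients of $e^{sx}$ are involved, so the sum may be taken inside, and
\begin{equation}\label{PD}
P(t)=-\left[x^{-1}\right]e^{-tx}\phi=\sum_{j=1}^N(-1)^j\frac{D_j}{(j-1)!}t^{j-1}=(-1)^N\sum_{j=1}^N\frac{D_j}{(j-1)!}t^{j-1}.
\end{equation}
Inserting this into \eqref{mixed} gives \eqref{chiD} for $\rho=r$. For $\rho=L-r$, expand the two sides of $\phi(z)=(-1)^N\phi(-z)$ by \eqref{upper} and by the case $n=1$ of \eqref{strips}. This gives $\chi_r=q^{\frac L2-r}\chi_{L-r}$, which says that $q^{\frac{r^2}{2L}}\chi_r$ is invariant under $r\mapsto L-r$.

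Finally, for $|q|<|\zeta w|<1$ the geometric series gives the locally uniformly convergent expansion
\[
F(z,u;\tau)=\Bigg(\sum_{n\geq0,\ r\geq\frac L2}-\sum_{n<0,\ r<\frac L2}\Bigg)(-1)^{Nn}q^{\frac L2n^2+rn}w^{Ln+r}\zeta^r,
\]
where $r\in\frac L2+\Z$. Applying $P(\mathcal D_w)$ and setting $u=0$ replaces $w^{Ln+r}$ by $P(Ln+r)$. The coefficient of $\zeta^r$ then equals $\chi_r$, by the first formula of Theorem \ref{explicit} if $r\geq\frac L2$ and by the second if $r<\frac L2$. In view of \eqref{PD}, this proves \eqref{phiD} for $|q|<|\zeta|<1$. Both sides are meromorphic in $z$, so it holds everywhere.
\end{proof}

\end{document}
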